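# Infinite-order synchronization transition in power-law coupled chains with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synchronization of two chains of smooth chaotic units is commonly modelled by a Langevin equation with multiplicative noise. A lattice version of this equation is considered, with a coupling that decays with distance as $r^{-1-\sigma}$. Simulations of coupled maps had suggested a second-order transition whose exponents vary with $\sigma$. It is proved here that, for strong noise and every $\sigma>0$, the transition of the lattice equation is of infinite order. Up to logarithmic factors in the exponents, the stationary error vanishes as $\exp(-\lambda^{-1/2})$, where $\lambda$ is the transverse Lyapunov exponent, and the critical decay is $\exp(-t^{1/3})$. On a ring of $L$ sites the threshold is shifted by $(\ln L)^{-2}$, up to powers of $\ln\ln L$. For $\sigma\ge1$, log-normal noise of any amplitude is strong.

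**Two copies of an extended chaotic system synchronize when they are coupled strongly enough. The onset resembles a critical point and is usually classified by power laws. For long-range interactions and smooth local dynamics, the appropriate class has not been identified. This paper determines the critical behavior of the standard stochastic model for that case. When fluctuations are strong, rare long jumps replace the power laws by an essential singularity, whose exponent does not depend on how fast the interaction decays.**

## I. INTRODUCTION

Diffusively coupled map lattices display two kinds of synchronization transition [1,2]. Discontinuous maps give directed percolation, while continuous maps give the multiplicative noise (MN) class [3]. The same picture has been found in two dimensions [4]. With power-law coupling, discontinuous maps give anomalous directed percolation [5].

Cencini, Tessone and Torcini [6] simulated the remaining case, that of continuous maps with power-law coupling. They reported finite exponents, close to the MN values for $\sigma\ge3$ and approaching $\theta\simeq2.2$, $\beta\simeq2.6$ at small $\sigma$. They asked whether the equation

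$$\partial_t n=D\nabla^2n+D_A\nabla^\sigma n+\tau n-bn^2+n\,\xi \tag{1}$$

defines an *anomalous multiplicative noise* class. The mean-field limit of MN [7] and the Lyapunov exponents of globally coupled maps [8] have been analyzed, but we know of no solution of this problem.

We answer the question for the space-time discretization of Eq. (1). At strong noise there is no family of finite exponents. The critical laws are instead those of a branching random walk with an absorbing wall [9,10] and of a front with a cutoff [11].

The linearized model is the long-range directed polymer [12,13]. We use the fractional-moment method of Ref. [14], a rare-region strategy of the kind used for pinning models [15], and restarts at record values as in Ref. [16]. The recursion in Appendix A is a form of the Derrida–Retaux renormalization [17]. The closest rigorous result we know concerns a different transition: Junk and Lacoin [18] bound the singularity of the nearest-neighbor polymer free energy in $d\ge3$, with an exponent between $1/3$ and $1$.

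The model is introduced in Sec. II, and the result is stated in Sec. III. Section IV gives rough estimates for interactions cut off at a finite range. Section V sharpens them and derives the critical behavior. Conclusions are drawn in Sec. VI. The Appendices carry out the summation over long jumps.

## II. MODEL

The synchronization error $w_x(t)\in[0,1]$, $x\in\mathbb Z$, starts from $w_x(0)=1$ and evolves by

$$w_x(t+1)=\Phi\big(a\,\xi_x(t+1)\,\tilde w_x(t)\big),\qquad \tilde w_x=\sum_y p(x-y)\,w_y . \tag{2}$$

The coupling is the full power law of Ref. [6]:

$$p(0)=1-\epsilon,\qquad p(x)=c_\sigma|x|^{-\alpha}\ \ (x\ne0),\qquad \alpha=1+\sigma, \tag{3}$$

with $0<\epsilon<1$, $\sigma>0$ and $\sum_xp(x)=1$. The multipliers $\xi_x(t)>0$ are independent and identically distributed, with $E\xi=1$ and $E[\xi^2+\ln^2\xi]<\infty$. Lowering $a$ corresponds to strengthening the coupling between the replicas.

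The saturation $\Phi$ is any nondecreasing function such that, for some $b\ge1$,

$$\frac{u}{1+bu}\le\Phi(u)\le\min(u,1). \tag{4}$$

Log-normal multipliers and $\Phi(u)=u/(1+u)$ give the split-step discretization of Eq. (1).

On a ring with an odd number $L$ of sites, the sum in Eq. (2) is restricted to $|x-y|<L/2$, and $c_\sigma$ is adjusted to keep the normalization. Within that range the kernel satisfies $p\le p_L\le(1+CL^{-\sigma})p$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on the model but not on $a$.

## III. CHARACTERIZATION OF THE SYNCHRONIZATION TRANSITION

The order parameter $\rho(t)=Ew_0(t)$ decreases to a limit $\rho^*$, because the dynamics is monotone. Let $w^{\rm lin}$ solve Eq. (2) with $\Phi(u)=u$. The transverse Lyapunov exponent is

$$\lambda=\lim_{t\to\infty}t^{-1}E\ln w^{\rm lin}_0(t)=\ln(a/a_c),$$

which defines $a_c\ge1$. On the ring we write $\rho_L$ and $\lambda_L$.

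The noise is called **strong** if $a_c>1$. This is the "very strong disorder" condition for polymers. It holds for any $\sigma$ if $E\,\xi\ln\xi>-\sum_x p(x)\ln p(x)$ [12]. For $\sigma\ge1$ it holds for log-normal multipliers of any positive variance [13].

Write $f\doteq g$ if $g(\ln g)^{-C}\le f\le g(\ln g)^C$ for large $g$.

**Theorem.** *Let $\sigma>0$ and let the noise be strong.*

1. *For $\lambda<0$, $\rho(t)\le Ce^{\lambda t/\alpha}$. As $\lambda\downarrow0$, $\ \ln(1/\rho^*)\doteq\lambda^{-1/2}$.*
2. *At $\lambda=0$, $\ \ln(1/\rho(t))\doteq t^{1/3}$.*
3. *On the ring, $(\lambda-\lambda_L)^{-1}\doteq(\ln L)^2$. At $\lambda=0$, $\rho_L(t)\le Ce^{-t/\tau_L}$ with $\tau_L\doteq(\ln L)^2$.*

The usual exponents are defined by $\rho^*\sim\lambda^\beta$, $\rho(t)\sim t^{-\theta}$ and a synchronization time $L^z$. The theorem gives $\beta=\theta=\infty$ and $z=0$.

The proof uses a path representation. Put $\eta=a_c\xi$, and give the path $x_0,\dots,x_t$ the weight $\prod_{s=1}^tp(x_s-x_{s-1})\eta_{x_s}(s)$. Let $Z^J_t(y)$ be the total weight of the paths from $0$ to $y$ whose jumps have length at most $e^J$. Summing over $y\in Q$ gives $Z^J_t(Q)$, and summing over all $y$ gives $Z^J_t$. The superscript is omitted when $J=\infty$. By time reversal, $w_0^{\rm lin}(t)$ has the law of $e^{\lambda t}\eta Z_{t-1}$, with $\eta$ independent of $Z_{t-1}$.

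Moments of order $q\in(0,1]$ are always parametrized as

$$q=(1+k)q_0,\qquad q_0=1/\alpha .$$

The *mass* of a set of paths is $\sum_yE[(\text{weight of its paths ending at }y)^q]$. Since $(\sum X_i)^q\le\sum X_i^q$, mass is subadditive under unions and submultiplicative under concatenation in time. The total mass is $M^J_t(k)=\sum_yE[Z_t^J(y)^q]$.

In the other direction, suppose the $X_i$ have a common law and are independent of the weights $A_i\ge0$. Jensen's inequality gives

$$E\Big(\sum A_iX_i\Big)^q\ge E\Big(\sum A_i\Big)^q\,EX_1^q, \tag{5}$$

and likewise for logarithms. Hence $E\ln Z_t^J$ and $\ln E(Z_t^J)^q$ are superadditive in $t$. By the choice of $a_c$, $E\ln Z_t\le0$ and $t^{-1}E\ln Z_t\to0$. Setting $\mathcal L(J,k)=\lim t^{-1}\ln E(Z_t^J)^q$, we have

$$E(Z_t^J)^q\le e^{t\mathcal L(J,k)}\le M_t^J(k). \tag{6}$$

The function $\mathcal L$ is bounded, convex in $k$ and nondecreasing in $J$, and $\mathcal L(\infty,k)\ge0$. The central quantity is the decay rate caused by the cutoff,

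$$\Gamma(J)=-\mathcal L(J,0).$$

## IV. FINITE-RANGE INTERACTIONS

The aim of this section is a polynomial lower bound on $\Gamma(J)$.

The *rank* of a jump is the least integer $j\ge0$ such that its length is at most $e^j$. Let $Y_{j,m}$ be the total weight of the paths that occupy the times $1,\dots,m$, start anywhere in $[0,e^j)$, and make jumps of rank at most $j$. The first multiplier is included, but no incoming jump is. Put $\hat Y_{j,m}=e^{-j}Y_{j,m}^{q_0}$. Subadditivity over the starting site gives

$$E\hat Y_{j,m}^{1+k}\le Ce^{-jk+m\mathcal L(j,k)} . \tag{7}$$

**Lemma 1.** *Let $\pi=P(\hat Y_{j,m}\ge A)>0$ and $e^J\ge Cm^2e^j/\pi$. Then, for some $\pi'\in[\frac12,1]$,*

$$E\ln Z_m^J\ge\pi'\alpha\ln(\pi A/m^2)-C. \tag{8}$$

*Moreover,*

$$\mathcal L(\infty,0)=0,\qquad \mathcal L(J,k)\le Ck\quad\text{for all }J\text{ and }k\ge0. \tag{9}$$

*Proof.* The variable $Y_{j,m}$ depends on an interval of at most $3me^j$ sites. So $\lceil m/\pi\rceil$ independent translates lie within distance $Cm^2e^j/\pi$ of the origin. With probability $\pi'\ge1-e^{-m}$, one of them has $\hat Y\ge A$. Jumping to it gives $Z_m^J\ge c(\pi A/m^2)^\alpha$. Otherwise use the path that stays at the origin. Its log-weight has $L^2$ norm at most $Cm$, so this case contributes at least $-C$. This proves Eq. (8).

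Since $E\ln Z_m\le0$, Eq. (8) implies $\pi A\le Cm^2$ for every $A$. For $k<0$, therefore, $E\hat Y_{j,m}^{1+k}$ grows at most polynomially in $m$. Thus $\mathcal L(j,k)\le0$ and $E(Z_t^j)^q\le1$. Letting $j\to\infty$ and $k\uparrow0$ gives the first part of Eq. (9). Convexity gives the second. ∎

**Lemma 2.** *Let $G_s^j$ be the maximum of $\sum_QE[Z_s^{\min(j,J)}(Q)^q]$ over tilings of $\mathbb Z$ by intervals $Q$ of $\lceil e^j\rceil$ sites. For $t\ge1$,*

$$M_t^J(k)\le C\sum_{0\le j<J+1}e^{-jk}\sum_{s+s'=t-1}G_s^jG_{s'}^j . \tag{10}$$

*In particular, for $k\ge0$ and $J\ge1$,*

$$M_t^J(k)\le C(t+1)^3\min(J,1/k)\,e^{t\mathcal L(J,k)} . \tag{11}$$

*Proof.* Cut each path at its first jump of highest rank $j$. That jump has $p\le Ce^{-\alpha j}$, and leads from a tile $Q$ to one of three tiles $Q'$. Read backwards from the endpoint $y$, the remaining part is dominated by a copy of $\eta Z_{s'}^{\min(j,J)}(Q'-y)$. The sum of its $q$-th moments over $y$ is at most $Ce^jG_{s'}^j$. Since $e^{-\alpha qj}e^j=e^{-jk}$, Eq. (10) follows. At most $2s+2$ tiles contribute to $G_s^j$, which gives Eq. (11). ∎

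**Lemma 3.** *Let $2\le J\le K$ be integers and $t=(2J+2)K$. Let $(U,k)$ be either $(J-1,0)$ or $(\infty,1/t)$. Then*

$$e^{t\mathcal L(U,k)}\le K^C\max E\hat Y_{j,m}^{1+k}.$$

*The maximum is over $j<J$, $K\le m\le3K$ and, if $U=\infty$, also over $j=J$, $m\le2K$.*

*Proof.* A $(j,m)$-*bracket* is a pair of jumps of rank at least $j$, separated by $m-1$ jumps of rank at most $j$. We first show that every path contains a bracket of one of the listed types. Divide the path into $2J+2$ blocks of $K$ jumps, with highest ranks $j_1,j_2,\dots$

- If two adjacent blocks have $j_i,j_{i+1}\ge J$, there is a $(J,m)$-bracket with $m\le2K$.
- If not, but an interior block has $j_i\le\min(j_{i-1},j_{i+1})$, then $j_i<J$ and there is a $(j_i,m)$-bracket with $K\le m\le3K$.
- If there is no such interior block, the sequence first increases strictly and then decreases strictly, with at most one tie at the top. The two middle blocks then have rank at least $J$, which is the first case.

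Now suppose the first jump of a bracket leaves $x$ and lands in the tile with left end $v$, and the second lands at $y$. The two factors $p$ are at most $C(e^j+|x-v|)^{-\alpha}$ and $Ct^\alpha(1+|y-v|)^{-\alpha}$. Summing their $q$-th powers over the accessible $v$ and $y$ gives at most $K^Ce^{-j}$. The middle part contributes $EY_{j,m}^q$. The two outer parts have mass at most $K^C$, by Eqs. (9) and (11). Since $e^{-j}EY_{j,m}^q\le e\,E\hat Y_{j,m}^{1+k}$, Eq. (6) completes the proof. ∎

Strong noise enters through the next lemma. Let $q_c$ be the largest $q\le1$ such that $EZ_t^q\le1$ for all $t$. Since $EZ_1=a_c>1$, we have $q_0\le q_c<1$.

**Lemma 4.** *For all $q\le q_c$ close enough to $q_c$, all large $T$ and all large $J\le\infty$,*

$$\sum_{t=1}^TM_t^J(k)\le CT^{1/8}H^2\sum_{0\le j<J+1}e^{-jk},\qquad H=E\sup_{t,x}\big[e^{-t/T}Z^J_t(x)\big]^q . \tag{12}$$

*If $q<q_c$, then $H\le q_c/(q_c-q)$.*

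*Proof.* Let $\pi$ be the probability that $Z_t(x)\ge A$ for some $x$ and some $t\le t_0$. Restarting $n$ times from the first such point gives $\pi^n\le(nt_0+1)A^{-nq_c}$. Hence $\pi\le A^{-q_c}$, and the bound on $H$ follows.

Fix $q'\in(q_c,1)$ with $q_c/q'>31/32$, and assume $\chi=q/q'\ge31/32$. By the definition of $q_c$ and Eq. (5), $E(Z_m^{j_0})^{q'}$ grows exponentially in $m$ for some finite $j_0$. We can therefore fix $m$ and $B\ge1$ such that

$$\zeta=\min\{B,\max_yZ_m^{j_0}(y)^{q'}\}\quad\text{satisfies}\quad E\zeta\ge3V,\qquad V=2\lceil me^{j_0}\rceil+1.$$

Let $\zeta_{t,x}$ be the translate of $\zeta$ starting from $(t,x)$. For finite $J\ge j_0$, put

$$X_{t,x}=[e^{-t/T}Z_t^J(x)]^{q'},\qquad S=\sum_{t,x}X_{t,x}.$$

Then $ES^\chi<\infty$, because $EZ_t^q\le1$ and the range is finite.

For large $T$, $X_{t,x}\zeta_{t,x}\le2\sum_{|y-x|\le me^{j_0}}X_{t+m,y}$. Summing gives $\sum X\zeta\le2VS$, and therefore

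$$VS\le\sum_{t,x}X_{t,x}\,(E\zeta-\zeta_{t,x}).$$

Split the right side according to $t$ mod $m$ and $x$ mod $V$. Each of the $mV$ parts is a martingale $\mathcal M$, with predictable quadratic variation at most $B^2S\sup X$. Lenglart's inequality [19] states that $E\sup|\mathcal M|^\chi\le3E\langle\mathcal M\rangle_\infty^{\chi/2}$ for $\chi\le1$. With the Cauchy–Schwarz inequality it gives $ES^\chi\le C(ES^\chi H)^{1/2}$. Thus $ES^\chi\le CH$, and this extends to $J=\infty$ by monotone convergence.

At most $CT^2$ pairs $(s,Q)$ contribute to $\sum_{s<T}G_s^j$. Hölder's inequality bounds this sum by $CT^{2(1-\chi)}ES^\chi$. Inserting the bound in Eq. (10) gives Eq. (12). ∎

**Proposition 5.** *There is a constant $C_0$ such that $\Gamma(J)\ge J^{-C_0}$ for large $J$.*

*Proof.* First, $q_c=q_0$. Otherwise Eq. (12), with $J=\infty$ and $q_0<q<q_c$, would contradict $M_t\ge1$ for large $T$.

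Next take $k=-1/J$ and $T=\lfloor J^4\rfloor$. The right side of Eq. (12) is $O(J^{7/2})$, so $M_t^J\le1/e$ for some $t\le T$. Hence

$$\mathcal L(J,-1/J)\le-J^{-4}. \tag{13}$$

It remains to reach $k=0$. Let $J$ be a large integer. We may suppose $\Gamma(J-1)\le J^{-8}$. Lemma 3 with $K=J^6$ then provides $j<J$ and $m\in[K,3K]$ with $E\hat Y_{j,m}\ge J^{-C}$. By Eqs. (7) and (13), the values $\hat Y\le e^{J^2}$ contribute at most $e^JE\hat Y^{1-1/J}\le Ce^{J-J^2}$. Consequently

$$E[\hat Y;\hat Y>e^{J^2}]\ge J^{-C},\qquad P(\hat Y>e^{J^2})\le Ce^{-J^2}.$$

Take an interval of $3\ell$ sites, with $\ell=\lceil e^{3J}\rceil$. Its middle third contains between $\ell e^{-j}/6m$ and $\ell$ independent copies of $Y_{j,m}$. Given that one copy has $\hat Y>e^{J^2}$, no other does with probability at least $1/2$. So the largest copy has $q_0$-th moment at least $\ell J^{-C}$.

Continue its paths for up to $T_1=\lceil e^J\rceil$ further steps, with jumps of length at most $e^J$. They stay in the interval. By Eq. (5), their total weight, summed over final times, has $q_0$-th moment at least $\ell J^{-C}E\Sigma^{q_0}$, where $\Sigma=\sum_{t\le T_1}Z_t^J$.

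Concatenate such paths through $n$ adjacent intervals. Each connecting jump has $p\ge c\ell^{-\alpha}$. Different intervals are independent, so Eq. (5) applies to the sum over each entrance time. We obtain

$$\big(J^{-C}E\Sigma^{q_0}\big)^n\le E\Big(\sum_{t\le n(m+T_1)}Z_t\Big)^{q_0}\le n(m+T_1)+1 .$$

Letting $n\to\infty$ gives $E\Sigma^{q_0}\le J^C$.

If $k=0$ and $T$ is any fixed power of $J$, it follows that $H\le J^C+\sum_{t>T_1}e^{-q_0t/T}\le2J^C$. For a large enough power, Eq. (12) gives $M_t^J(0)\le1/e$ at some $t\le T$. Hence $\Gamma(J-1)\ge\Gamma(J)\ge1/T$. Monotonicity covers noninteger $J$. ∎

## V. LONG-RANGE INTERACTIONS

### A. Dependence on the range

A path can be viewed as a sequence of sojourns separated by long jumps. The sum over the jump lengths can be carried out explicitly, leaving a measure on the logarithmic gains $h=(h_1,\dots,h_n)$ of the sojourns. The same measure describes models with different cutoffs and moment orders. Put

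$$|h|^2=\sum_ih_i^2,\qquad \Theta_U=\sum_i\ln(1+h_i^2/U^2),\qquad \Theta_\infty=0 .$$

**Proposition 6.** *Let $N$ be large, $\omega=\ln^3N$ and $C_1=2C_0+3$. Let $U\in[N,N^2]\cup\{\infty\}$ and $0\le k\le\bar k\le1/N$. Assume either $k\ge N^{-C_1}$, or $k=0$ and $U<\infty$. Assume also*

$$\mathcal L(N,\omega\bar k)\le0,\qquad \delta:=\mathcal L(U,k)-\mathcal L(N,k)\ge\max\{|\mathcal L(U,k)|,N^{-C_1}\}. \tag{14}$$

*Then there are integers $r,n\ge1$ and a measure $\mu$ on $(0,\infty)^n$ with total mass $|\mu|\le N^C$. It is supported where $\bar kh_i\le1$ for all $i$ and $\sum_i\min(h_i,N)^2\ge N^{11/5}$. For an absolute constant $\gamma\in(0,1)$, it satisfies*

$$\int e^{k^2|h|^2-\gamma\Theta_U}\,d\mu\ge N^{-C}e^{r\mathcal L(U,k)}, \tag{15}$$

$$\int e^{-\Theta_N/\gamma}\,d\mu\le N^Ce^{-r\Gamma(4N)}, \tag{16}$$

$$\int e^{\bar k^2|h|^2/8}\,d\mu\le N^Ce^{r\mathcal L(\infty,\bar k)} . \tag{17}$$

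The proof is given in Appendix B. Three applications of it yield the sharp powers.

**Proposition 7.** *For large $J$ and small $k>0$,*

$$\Gamma(J)\ge J^{-2}(\ln J)^{-C},\qquad \mathcal L(\infty,k)\le k^2\ln^C(1/k). \tag{18}$$

*Proof.* Put $R=N^{1/20}$. On the support of $\mu$ we have $\Theta_{RN}\ge N^{1/10}/2$. We shall use Jensen's inequality in the form $\int f^Pd\mu\ge|\mu|^{1-P}(\int f\,d\mu)^P$ for $P\ge1$.

*(i) The decay rate.* Let $U=RN$. We claim that $\Gamma(4N)\le CR^2\Gamma(U)$. This is trivial if $\Gamma(N)\le2\Gamma(U)$. Otherwise Eq. (14) holds with $k=\bar k=0$, by Proposition 5. Equation (15) then gives $r\Gamma(U)\ge cN^{1/10}$. Since $\Theta_N\le R^2\Theta_U$, Eqs. (15) and (16) with $P=R^2/\gamma^2$ give

$$r\Gamma(4N)\le P\,[r\Gamma(U)+C\ln N]\le2Pr\Gamma(U).$$

This proves the claim. Thus $J^2\Gamma(J)$ loses at most a constant factor between $J=4N$ and $J=N^{21/20}$. Any $J$ is reached from a bounded range in $O(\ln\ln J)$ such steps, which proves the first bound.

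*(ii) The moment threshold.* Let $\kappa(J)$ be the largest $k\le\sigma$ with $\mathcal L(J,k)\le0$. We show that $\kappa(J)\ge c/J$. Convexity and Proposition 5 already give $\kappa(J)\ge cJ^{-C_0}$.

Take $U=RN$ and $k=\bar k=\min\{c_1/U,\kappa(N)/\omega\}$, where $c_1<1$ satisfies $\ln(1+c_1^{-2})\ge2/\gamma$. By convexity, $\mathcal L(N,k)\le-\Gamma(N)/2$. If $\mathcal L(U,k)$ were positive, Eq. (14) would hold. Since $kh_i\le1$, concavity of the logarithm gives $k^2|h|^2\le\gamma\Theta_U/2$. Equation (15) would then imply $N^{-C}\le N^Ce^{-\gamma N^{1/10}/4}$, which is false.

Hence $U\kappa(U)\ge\min\{c_1,N\kappa(N)\}$, and iteration proves the assertion.

*(iii) The growth rate.* Take $U=\infty$, $\bar k=1/(\omega^2N)$ and $k=\bar k/R$. If $\mathcal L(\infty,k)>k^2$, then Eq. (14) holds by (ii). With $P=R^2/16$, on the support of $\mu$ we have

$$\bar k^2|h|^2/8\ge Pk^2|h|^2+N^{1/5}/(16\omega^4).$$

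The last term is much larger than $P\ln N$. Equations (15) and (17) therefore give $\mathcal L(\infty,\bar k)\ge P\mathcal L(\infty,k)$. In all cases,

$$\mathcal L(\infty,k)/k^2\le\max\{1,\,16\,\mathcal L(\infty,\bar k)/\bar k^2\}.$$

Iterating $O(\ln\ln(1/k))$ times proves the second bound. ∎

### B. Upper bounds on the order parameter

Since $w\le1$, we have $\rho\le Ew^{q_0}$. Together with $w\le w^{\rm lin}$ and Eq. (9), this gives the bound for $\lambda<0$.

Saturation also limits what long jumps can carry:

$$w_x(t+1)\le e^\lambda\eta_x(t+1)\Big[\sum_{|y-x|\le e^J}p(x-y)w_y(t)+Ce^{-\sigma J}\Big].$$

Iteration gives

$$w_0(t)\le e^{\lambda t}B_{t-1}+Ce^{-\sigma J}\sum_{s<t}e^{\lambda(s+1)}B_s,$$

where $B_s$ has the law of $\eta Z_s^J$. Taking moments of order $q_0$, we obtain for $0\le\lambda\le\Gamma(J)/2$

$$\rho(t)\le Ce^{-t\Gamma(J)/2}+C\,\Gamma(J)^{-1}e^{-\sigma q_0J}. \tag{19}$$

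At $\lambda=0$, choose $J=t^{1/3}$. For $\lambda>0$, choose $J=\lambda^{-1/2}\ln^{-C}(1/\lambda)$ and let $t\to\infty$. With Eq. (18), these choices give the upper bounds on $\rho^*$ and $\rho(t)$ in parts 1 and 2 of the Theorem.

### C. Lower bounds on the order parameter

Let $K$ be a large integer, $k_1=K^{-1/2}$ and $J=\lceil\sqrt K\ln^{C_2}K\rceil$. If $C_2\ge2$ is large enough, Eqs. (7) and (18) give

$$E\hat Y_{j,m}^{1+k_1}\le e^{(J/2-j)k_1}\qquad(m\le3K).$$

Apply Lemma 3 with $U=\infty$. By the last bound, the terms with $j=J$ are smaller than any power of $1/K$. So are the contributions of $\hat Y>e^{2J}$ and of $\hat Y<e^{-J}$. Hence there are $j<J$, $m\in[K,3K]$ and $A\le e^{2J}$ with $A\,P(\hat Y_{j,m}\ge A)\ge K^{-C}$. Lemma 1 now yields

$$E\ln Z_m^{4J}\ge-C\ln K . \tag{20}$$

Put $n=m\lceil\sqrt K\rceil+1$. Superadditivity, followed by one jump back to the origin, gives $E\ln Z_n(0)\ge-CJ$. Define

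$$Z^*=\sup_{0\le s\le n,\,x}Z_s(x),\qquad V=\ln[Z^*/Z_n(0)]\ge0 .$$

Since $E(Z^*)^{q_0}\le n+1$, we have $EV\le CJ$.

For $\lambda\ge0$ and $s\le n$, Eq. (4) gives by induction on $s$

$$w_y(s)\ge\frac{e^{\lambda s}Z_s(y)}{1/w_0(0)+bs\,e^{\lambda n}Z^*}.$$

This holds for any initial state. Since $Z^*\ge1$,

$$\frac1{w_0(n)}\le e^V\Big[\frac{e^{-\lambda n}}{w_0(0)}+bn\Big]. \tag{21}$$

At $\lambda=0$, Jensen's inequality gives $\rho(n)\ge e^{-CJ}$. Taking $K=\lceil t^{2/3}\rceil$ ensures $n\ge t$, so $\rho(t)\ge\rho(n)$. This completes part 2.

For small $\lambda>0$, take $K=\lceil\lambda^{-1}\ln^{C_2+1}(1/\lambda)\rceil$, so that $EV\le\lambda n/4$. Iterating Eq. (21) over $l$ time blocks gives

$$1/w_0(l\,n)\le(1+bn)\sum_{i=1}^le^{S_i-(i-1)\lambda n},$$

where $S_i$ is the sum of the independent copies of $V$ from the last $i$ blocks. The maximal ergodic inequality states that $P(\sup_iS_i/i>v)\le EV/v$. So, with probability at least $1/2$, $S_i\le i\lambda n/2$ for every $i$. It follows that $\rho^*\ge c\,n^{-1}e^{-\lambda n}$. Since $\lambda n\doteq\lambda^{-1/2}$, this completes part 1.

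### D. Finite rings

Let $Z_t^{(L)}$ be the total path weight on the ring. By superadditivity, $\lambda_L-\lambda=\sup_t t^{-1}E\ln Z_t^{(L)}$.

If $2me^{4J}<L$, the paths in Eq. (20) do not wrap around the ring. This condition can be met with $K\doteq(\ln L)^2$, and it gives $\lambda-\lambda_L\le C\ln K/K$.

For the opposite bound, lift the paths to $\mathbb Z$, where they see a periodic environment. Replacing the periodic copies of one multiplier by independent ones can only increase a concave moment (cf. Ref. [20]). Indeed, the total weight is affine in those copies, so Jensen's inequality applies. Doing this for every multiplier gives

$$E\big(Z_t^{(L)}\big)^{q_0}\le(1+CL^{-\sigma})^t\,E\big(Z_t^{\ln L}\big)^{q_0}\le e^{-t\Gamma(\ln L)/2}.$$

Therefore $\lambda-\lambda_L\ge\Gamma(\ln L)/2$, and $\rho_L(t)\le Ce^{-t\Gamma(\ln L)/2}$ at $\lambda=0$. Equation (18) completes the proof of the Theorem. ∎

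### E. Weak noise

Some assumption on the noise is necessary. For $\sigma<1$ and small variance, $E[w^{\rm lin}_0(t)^2]\le Ca^{2t}$ [12]. Take $\Phi(u)=u/(1+u)$ and put $r_t=a^{-2t}E[w^{\rm lin}_0(t)^2/w_0(t)]$.

The Cauchy–Schwarz inequality gives both $r_{t+1}\le r_t/a+C$ and $1/\rho(t)\le r_t$. Concavity of $\Phi$ gives $1/\rho(t+1)\ge1/[a\rho(t)]+1$. In this regime the exponents therefore take the mean-field values $\beta=\theta=1$.

## VI. CONCLUSIONS

At strong noise, the lattice multiplicative noise equation with power-law coupling has a transition of infinite order. The powers $1/2$, $1/3$ and $2$ in the Theorem do not depend on $\sigma$, on the law of the multipliers, or on the saturation. In this sense there is a single anomalous multiplicative noise class at strong noise. In contrast with anomalous directed percolation, short-range behavior is not recovered at any finite $\sigma$. Finite exponents measured in this regime can only be transient.

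The Theorem concerns the stochastic model (2). The simulations of Ref. [6] used deterministic tent maps and a diluted coupling supported on a geometric sequence of distances, and neither feature is covered here. The extension to those systems and the removal of the logarithmic factors remain open.

## APPENDIX A: TWO VOLUME IDENTITIES

Call $u=(u_0,\dots,u_n)$ *admissible* for $h=(h_1,\dots,h_n)$ if

$$\sum_{l=i}^ju_l-\max_{i\le l\le j}u_l\le\sum_{l=i+1}^jh_l\qquad\text{for all }0\le i<j\le n .$$

For $h_i>0$, let $\mathcal I_{U,k}(h)$ be the integral of $e^{k(\sum h-\sum u)}$ over the admissible $u\in[0,U]^{n+1}$. Adding a number to a vector means adding it to each component.

**Lemma 8.** *For $k>0$ and finite $U$,*

$$\mathcal I_{\infty,k}(h)=\frac1k\prod_i\frac{2\sinh kh_i}{k}, \tag{A1}$$

$$\mathcal I_{U,0}(h)={\rm vol}\{y\in[0,U]^{n+1}:\ |y_i-y_{i-1}|\le h_i\text{ for all }i\}. \tag{A2}$$

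*Proof.* Let $\tau=\min u$, attained at index $i$. Admissibility forces $\tau\le\min h$, and it is preserved when $\tau$ is subtracted from both $u$ and $h$. The vanishing coordinate can then be deleted. This replaces $h$ by $h^{(i)}$, in which $h_i$ and $h_{i+1}$ are merged into their sum. For $i=0$ or $i=n$, the first or last component is dropped instead. Thus

$$\mathcal I_{U,k}(h)=\int_0^{\min(U,\min h)}e^{-k\tau}\sum_{i=0}^nb_i\,\mathcal I_{U-\tau,k}\big((h-\tau)^{(i)}\big)\,d\tau,$$

with $b_0=e^{k(h_1-\tau)}$, $b_n=e^{k(h_n-\tau)}$ and $b_i=1$ otherwise.

Both proposed expressions $f$ are correct for $n=0$, and they vanish when $U$ or some $h_i$ vanishes. By induction it suffices to verify

$$\Big(k+\partial_U+\sum_i\partial_{h_i}\Big)f(h)=\sum_{i=0}^n b_i\big|_{\tau=0}\,f(h^{(i)}).$$

For Eq. (A1), the addition formula for $\sinh$ shows that both sides equal $k(1+\sum_i\coth kh_i)f$.

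For Eq. (A2), $f(h^{(i)})$ is the volume of the projection of the polytope along $y_i$. That volume is half the sum of the projected facet areas. After summation over $i$, a facet $y_l\in\{0,U\}$ is counted with factor $1/2$, and a facet $|y_l-y_{l-1}|=h_l$ with factor $1/\sqrt2$. By the symmetry $y\mapsto U-y$, the total is exactly $(\partial_U+\sum\partial_{h_i})f$. ∎

We need the following consequences, with absolute constants:

$$\tfrac12Ue^{-C\Theta_U}\le\frac{\mathcal I_{U,0}(h)}{\prod2h_i}\le2Ue^{-c\Theta_U},\qquad e^{k^2|h|^2/7}\le\frac{k\,\mathcal I_{\infty,k}(h)}{\prod2h_i}\le e^{k^2|h|^2/6}. \tag{A3}$$

The second pair follows directly from Eq. (A1), the lower bound requiring $kh_i\le1$.

For the first pair, write Eq. (A2) as $\langle1,A_{h_1}\cdots A_{h_n}1\rangle$, where $A_h$ has kernel $\mathbf 1\{|y-y'|\le h\}$ on $[0,U]$. Let $\varphi(y)=\sin(\pi y/U)$ and $\psi(y)=\cos[\pi(y-U/2)/3U]$. On $[-U,2U]\setminus[0,U]$ we have $\varphi\le0\le\psi$. Integration therefore gives

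$$A_h\varphi\ge\frac{2U}\pi\sin\frac{\pi\min(h,U/2)}U\;\varphi,\qquad A_h\psi\le\frac{6U}\pi\sin\frac{\pi\min(h,U)}{3U}\;\psi .$$

Divided by $2h$, the first coefficient is at least $(1+h^2/U^2)^{-C}$, and the second is at most $(1+h^2/U^2)^{-c}$. Iterate, using $\varphi\le1\le2\psi/\sqrt3$ on $[0,U]$.

## APPENDIX B: PROOF OF PROPOSITION 6

Write $\mathcal L=\mathcal L(U,k)$, $n_0=\lceil N^{1/4}\rceil$ and $D=\lceil\delta^{-1}\ln^2N\rceil$. Let $t$ be the power of two in $[n_0D,2n_0D)$, so that $t\le N^C$.

Consider the $t$-step paths with cutoff $U$. Their total mass is at least $e^{t\mathcal L}$. Any stretch of $s\le t$ steps has mass at most $N^Ce^{s\mathcal L}$, by Eq. (11). We call a set of paths *negligible* if its mass is at most $e^{t\mathcal L-c\ln^2N}$. Note that $|\mathcal L|D\le\ln^2N+C\ll\omega$.

### 1. Selection of a run

Paths with $D$ consecutive jumps of length at most $e^N$ have mass at most $N^Ce^{t\mathcal L-\delta D}$. They are negligible, and we discard them. Each remaining path has at least $n_0$ jumps longer than $e^N$.

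Put $\Delta=N/(2\log_2t)$, $v_i=N-i\Delta$ and $W=\Delta/8n_0$. Then $W\gg n_0\omega$. Take the largest $i$ such that some dyadic time interval of length $2^{-i}t$ contains at least $n_0$ jumps longer than $e^{v_i}$. By maximality, that interval contains fewer than $2n_0$ jumps longer than $e^{v_{i+1}}$.

Divide $(v_{i+1},v_{i+1}+\Delta/2]$ into $2n_0$ equal windows. One of them, $(v,v+2W]$, contains the log-length of no jump in this time interval. Call the jumps of the interval that exceed $e^v$ *long*. There are $n+1\in[n_0,2n_0)$ of them. They enclose a *run* of $n$ *sojourns*, each lasting at most $D$ time steps. Label the times of the run $1,\dots,r$.

Tile space by *cells* of $\ell=2n_0\lceil e^{v+W}/2n_0\rceil$ sites. Each sojourn has diameter at most $te^v<\ell/2n_0$. Among the $2n_0$ equally spaced shifts of the tiling, there is therefore one in which no sojourn crosses a cell boundary.

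Let $\nu_0,\dots,\nu_{n+1}$ be the indices of the successive cells, and put $u_l=\ln|\nu_{l+1}-\nu_l|$. Then $W-1\le u_l\le U-1$. At least $n_0$ of the $u_l$ are at least $\Delta/2$.

There are at most $N^C$ choices of the window, the tiling, $n$ and the end times of the run. Fix a choice whose paths have mass at least $N^{-C}e^{t\mathcal L}$.

### 2. Heights of the cells

For a time interval $I\subset[1,r]$, consider the paths that occupy $I$ inside cell $\nu$, with jumps of length at most $e^v$. Let $F_\nu(I)$ be their total weight, including the first multiplier, times $c_\sigma\ell^{-\alpha}$. Define

$$g_\nu(I)=q_0\ln F_\nu(I),\qquad h_\nu=\max_Ig_\nu(I).$$

Subadditivity over the starting site, together with Eqs. (9) and (14), gives

$$Ee^{(1+k')g_\nu(I)}\le C,\qquad Ee^{(1+k')h_\nu}\le Ct^2\qquad\text{for }0\le k'\le\max(1/t,\omega\bar k). \tag{B1}$$

Consider $m\le n$ consecutive sojourns in given cells and time intervals, together with their $m+1$ long jumps between given end sites. If all $u_l\ge\omega$, Eq. (3) shows that the total weight of this piece is, within constant factors,

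$$\ell^{-\alpha}\,\eta\;e^{-\alpha\sum u_l}\prod F_{\nu_l}(I_l), \tag{B2}$$

where $\eta$ is the multiplier at the final site. Summing the $q$-th power of $\ell^{-\alpha}$ over the final cell gives $\ell^{-k}\in[1/e,1]$.

We prune $F_\nu$ to $\bar F_\nu$ by keeping only the intervals with $g_\nu(I)\ge h_\nu-\omega$. We set $\bar F_\nu\equiv0$ if $h_\nu<W/2$, if $\bar kh_\nu>1$, or if two kept intervals are disjoint.

### 3. Three negligible sets

*Repeated cells.* Suppose a long jump lands in the cell of an earlier sojourn. Given the past, it has at most $n\ell$ possible targets, each with $p^q\le Ce^{-v-2W}$. Such paths have mass at most $N^Ce^{t\mathcal L-W}$.

*Jumps that are not repaid.* Suppose a piece with $m$ sojourns has

$$X:=\sum u_l-\max u_l-\sum g_{\nu_l}(I_l)>m\omega .$$

This condition involves only the multipliers during the piece. Fix its time intervals, in at most $t^{m+1}$ ways, and fix $j=\lceil\max u_l\rceil$. Let $B(\nu')$ be the sum of $e^{-\alpha\max u-\alpha X}\mathbf 1\{X>m\omega\}$ over the intermediate cells, for a given initial cell and final cell $\nu'$.

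On the indicated event, $e^{-\alpha X}\le e^{-\sigma m\omega/2}e^{-(1+1/t)X}$. Using Eq. (B1) and $\sum_{d\neq0}|d|^{-1-1/t}\le Ct$, we find

$$\sum_{\nu'}EB(\nu')\le C(m+1)\,e^{-\sigma j}\big(Ct\,e^{-\sigma\omega/2}\big)^m .$$

At most $Cme^j$ final cells are accessible. Since $1-q-\sigma q=-k$, concavity gives

$$\sum_{\nu'}E[B(\nu')^q]\le e^{-jk}\big(N^Ce^{-c\omega}\big)^m.$$

The sum over $j$ costs at most $N^C$. The rest of the path has mass at most $N^Ce^{t\mathcal L+m|\mathcal L|D}$. Summing over $m$ shows that these paths are negligible.

For the remaining paths, $u$ is admissible for $h+\omega$, where $h_l=h_{\nu_l}$. In particular $h_l\ge W/2$. Between two consecutive indices with $u_l\ge\Delta/2$, admissibility forces $\sum\min(h_l,N)\ge\Delta/3$. The Cauchy–Schwarz inequality then gives

$$\sum_l\min(h_l,N)^2\ge cn_0\Delta^2\ge N^{11/5}. \tag{B3}$$

*Pruned intervals.* Suppose $h_\nu\ge W/2$ and the interval $I$ has been pruned. According to the reason for pruning, $F_\nu(I)^q$ is at most

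$$e^{-\omega}e^{(1+k)h_\nu},\qquad e^{1-\omega}e^{(1+\omega\bar k)h_\nu},\qquad\text{or}\qquad e^{1+2\omega-W/2}\sum_{I_1\cap I_2=\emptyset}e^{g_\nu(I_1)+g_\nu(I_2)} .$$

By Eq. (B1), each has expectation at most $N^Ce^{-\omega}$. The rest of the path avoids cell $\nu$ during the run, so its weight is independent of $F_\nu$. Summing over the cell, the times and the two adjacent jumps costs at most $N^C$. Paths that use a pruned interval are therefore negligible.

### 4. The measure and Eq. (15)

For $n$ independent cells, define

$$\mathcal F=\sum\prod_{l=1}^n\bar F_l(I_l),$$

where the sum runs over partitions of $[1,r]$ into consecutive intervals $I_1,\dots,I_n$. Let

$$\mu(dh)=2^n\Big(\prod_l2h_l\Big)\,E\big[\mathcal F^{q_0};\ (h_1,\dots,h_n)\in dh\big],$$

restricted to the set (B3). If $\mathcal F\ne0$, then $q_0\ln\mathcal F=\sum h_l+O(n\omega)$. So, for $0\le k'\le1/N$, $\mathcal F^{q_0k'}$ equals $e^{k'\sum h}$ within constant factors.

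To pass from sums to integrals, divide the $u$ axis into bins of width $1/N$. In a bin meeting $[\omega,\infty)$, the sum of $1/|d|$ over the integers $d$ with $\ln|d|$ in the bin is $(2/N)[1+O(1/N)]$. Hence a sum over cell displacements with weight $e^{-\sum u}$ may be replaced by $2^{n+1}\int du$. The cost is a constant factor and a shift of $h$ by at most $1$ in the admissibility condition.

Apply subadditivity over the cells to the paths that remain. Equation (B2) gives

$$N^{-C}e^{r\mathcal L}\le\int\frac{\mathcal I_{U,k}(h+2\omega)}{\prod2h_l}\,d\mu .$$

Since $h_l\gg n\omega$, shifting $h$ by $O(\omega)$ changes $\prod h_l$ by a bounded factor. Equation (15) now follows from Eq. (A3). When $U<\infty$ and $k>0$, first use $\mathcal I_{U,k}^2\le\mathcal I_{U,0}\,\mathcal I_{\infty,2k}$.

### 5. The reverse inequalities

Take a cutoff $U'\ge4N$ and a parameter $0\le k'\le1/N$, with $(U',k')\ne(\infty,0)$. Put $q'=(1+k')q_0$, and fix the end cells $\nu_0,\nu_{n+1}$. For a sequence $\boldsymbol\nu=(\nu_1,\dots,\nu_n)$ of distinct cells, let

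$$X_{\boldsymbol\nu}=\mathcal F\,e^{-\alpha\sum u}\,\mathbf 1\{\omega\le u_l\le U'-N\text{ for all }l,\ u\text{ admissible for }h-\omega\}.$$

By Eq. (B2), $Z^{U'}_{r+1}(y)\ge c\,\ell^{-\alpha}\eta\sum_{\boldsymbol\nu}X_{\boldsymbol\nu}$ when $0$ and $y$ lie in the end cells. We claim that

$$E\Big(\sum X_{\boldsymbol\nu}\Big)^{q'}\ge\tfrac12\sum EX_{\boldsymbol\nu}^{q'} . \tag{B4}$$

Condition on the multipliers in the cells of $\boldsymbol\nu$, and suppose $X_{\boldsymbol\nu}>0$. It suffices to show that, with probability at least $1/2$, no other term is positive.

The kept intervals of a cell intersect pairwise. Two cells can therefore occur in nonzero products in only one relative order. So any other positive term uses $m\ge1$ new cells. There are at most $n^{2m}$ choices of their positions in the sequence and of the old cells retained.

In each maximal block of new cells, mark the largest of the jumps within or bordering the block. This can be done in at most $2^m$ ways in total. The $m$ unmarked jumps then determine the new cells. Admissibility requires the sum of their $u_l$ to be at most $\sum_{\rm new}(h_l-\omega)$. Use Markov's inequality with exponent $1+1/t$ and Eq. (B1), and sum over these jumps. The probability of another positive term is at most

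$$\sum_{m\ge1}\big(Cn^2t^3e^{-\omega}\big)^m\le\tfrac12 .$$

This proves Eq. (B4).

Now sum over $y$ and pass to integrals. In each product of bins, sequences with a repeated cell carry a fraction at most $Cn^2Ne^{-\omega}$ of the weight. Keep only those $u$ for which $u-\omega-1$ lies in $[0,U'/2]^{n+1}$ and is admissible for $h-3\omega$. With Eq. (11), we obtain

$$\int\frac{\mathcal I_{U'/2,k'}(h-3\omega)}{\prod2h_l}\,d\mu\le CM_{r+1}^{U'}(k')\le N^C\min(U',1/k')\,e^{r\mathcal L(U',k')}.$$

Insert Eq. (A3). The choice $k'=0$ with $U'\to\infty$ gives $|\mu|\le N^C$, which is also Eq. (17) for $\bar k=0$. The choice $(U',k')=(4N,0)$ gives Eq. (16). The choice $(\infty,\bar k)$ gives Eq. (17) for $\bar k>0$. ∎
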